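\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\PP}{\mathbb P_{\!\sigma}}
\newcommand{\rH}{\mathrm H}
\newcommand{\rL}{\mathrm L}
\newcommand{\rC}{\mathrm C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
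\newcommand{\bfe}{\boldsymbol e}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\rd}{\,\mathrm d}
\DeclareMathOperator{\Id}{Id}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\an}[2]{\norm{#1}_{\cA^{#2}}}
\newcommand{\Hs}[1]{\rH^{#1}_{\sigma}}

\title[A short proof for one-component noise]{A Short Proof that One Noise Component\\Regularizes the Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the three-dimensional Navier--Stokes equations on the torus with an It\^o noise that depends only on the vertical velocity. Brandt and Kukavica recently showed that such a noise, if strong enough, yields global solutions with high probability. They treat a linear noise under a condition on the initial datum, and a nonlinear noise without one. We give a short common proof of both theorems. A Fourier--Wiener norm of the noise coefficient is the integrand of a local martingale which is bounded from below. It therefore stays bounded in probability, in $\rL^2$ in time, as the intensity grows, and this forces the vertical velocity to be small. The proof also removes the condition on the datum for the linear noise, and improves the bound on the probability of blow-up for the nonlinear noise.
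\end{abstract}

\subjclass[2020]{35Q30, 60H15, 76D05, 35R60}
\keywords{Stochastic Navier--Stokes equations, degenerate noise, regularization by noise, Fourier--Wiener norms, quadratic variation}

\maketitle

\section{Introduction}\label{sec:intro}

Strong solutions of the three-dimensional Navier--Stokes equations exist for a short time, and the classical a priori estimates do not exclude their blow-up. It is natural to ask how little has to be added to the equations in order to prevent it.

One possible addition is a strong noise. Multiplicative noise \cite{GHV,RZZ,BMX,BZZ} and transport noise \cite{FL,Agr} have this effect on a number of fluid models. Brandt and Kukavica \cite{BK} discovered that it is enough to let the noise act through a single velocity component. The purpose of this paper is to give a short proof of their two main theorems.

\subsection*{The models}
On the torus $\T^3$ and with viscosity $\nu>0$, consider the It\^o equation
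\begin{equation}\label{eq:sns}
 \rd u=[\nu\Delta u-\cB(u)]\rd t+G(u)\rd W_t,\qquad u(0)=u_0,
\end{equation}
where $\cB(u)=\PP[(u\cdot\nabla)u]$, $\PP$ is the Leray projection, and $W$ is a real Brownian motion. The velocity splits as $u=v+w$. The \emph{accessible} part $v=\cR u$ is determined by $u_3$, and the \emph{unforced} part $w=\cS u$ is horizontal. The coefficients introduced in \cite{BK} are
\[
 G(u)=\beta\,\PP(u_3\bfe_3)\qquad\text{and}\qquad G(u)=\beta\norm{\nabla v}_2^k\,v,\quad k\ge4,
\]
where $\beta>0$ is the intensity. Neither of them acts on $w$.

In \cite{BK}, the two models require separate arguments. For the linear one, the solution is compared with the explicit noise flow on a short initial layer, until it enters a small ball. This needs $\cS u_0$ to be zero or small. For the nonlinear one, the $\rH^1$-balances of $v$ and $w$ are coupled in a joint functional, and the convection terms are absorbed one at a time.

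\subsection*{The structure we use}
Let $\an fs=\sum_{\xi\ne0}|\xi|^s|\wh f(\xi)|$. Both noises multiply each Fourier coefficient of $v$ by a nonnegative scalar. As a consequence,
\begin{equation}\label{eq:intro-norm}
 \rd\an v{-1}+\nu\an v1\rd t\le\an u0^2\rd t+\an{G(u)}{-1}\rd W_t .
\end{equation}
We stop the solution when $\int_0^t\an u0^2$ reaches a fixed level, which need not be small. Since a norm is nonnegative, the stochastic integral in \eqref{eq:intro-norm} is then bounded from below, independently of $\beta$. Hence, its quadratic variation $\int\an{G(u)}{-1}^2\rd t$ is bounded in probability. But $G$ contains the factor $\beta$, so $v$ must be small when $\beta$ is large. A Gronwall estimate then keeps $u$ close to a globally regular horizontal flow, and the level is never reached.

\subsection*{Main results}
The initial datum is an arbitrary divergence-free, mean-zero field in $\rH^1$.

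\emph{Linear one-component noise.} The solution is global, with $u_3\in\rL^6_{t,x}$, outside an event of probability $O(\beta^{-1/12})$ (Theorem~\ref{thm:linear}). No condition on $\cS u_0$ is needed, which answers a question in \cite[Remark~2.8(2)]{BK}.

\emph{Nonlinear one-component noise.} The solution is global, with $\int_0^\infty\norm{u_3}_6^6\rd t\le\beta^{-4/k}$, outside an event of probability $C\exp(-c\beta^{2/k})$ (Theorem~\ref{thm:nonlinear}).

These statements contain Theorems~2.7 and~2.9 of \cite{BK} in full, see Remark~\ref{rem:compare}. The proof needs no initial layer, no pathwise fixed point argument, no It\^o formula in infinite dimensions, and no joint functional. We do not revisit the separate results of \cite[Section~6]{BK} on deterministic damping and a one-component blow-up criterion.

\subsection*{Relation to previous work}
Several ideas come from \cite{BK}, and we prove what we need of them. These are the splitting $u=v+w$, the absence of an It\^o correction for the moduli of the Fourier coefficients \cite[Lemmas~4.1 and~4.3]{BK}, and the restart at a positive time chosen by Fubini's theorem. For the nonlinear noise, \cite[Section~5]{BK} also uses a horizontal reference flow, and a logarithm together with an exponential martingale. Our contribution is to deduce the smallness of $v$ from the quadratic variation, and to separate this step from the control of $w$, which becomes deterministic and identical for both models.

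The norm $\cA^{-1}$ was used by Lei and Lin \cite{LL}. In the deterministic setting, the $\rL^2_t\cA^0$ continuation criterion is due to Zhang and Yin \cite{ZY}, and Lemma~\ref{lem:stability} is a variant of the stability estimate of Benameur \cite{Ben}. The reference flow solves a 2.5D system of the type studied by Chemin and Zhang \cite{CZ} and Liu and Zhang \cite{LZ}. Proposition~\ref{prop:uniform} is a stochastic Gronwall argument, cf.~\cite{Sch}, combined with a weak-type inequality for the quadratic variation which goes back to Burkholder \cite{Bur}. For scalar equations, the collapse of solutions onto the zeros of a strong noise coefficient is analyzed in \cite{BB,BCCNP}. Logarithmic Lyapunov functions for superlinear noise appear in \cite{BMX}.

\subsection*{Local theory}
Apart from textbook material, the only result we quote is the local existence theorem of Agresti and Veraar \cite{AV}. It is stated as Theorem~\ref{thm:AV}.

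\subsection*{Organization}
The notation and the precise statements are in Section~\ref{sec:prelim}. Section~\ref{sec:common} treats both models at once and reduces global existence to the smallness of $v$ in $\rL^2_t\cA^0$. This smallness is verified for the linear noise in Section~\ref{sec:linear} and for the nonlinear noise in Section~\ref{sec:nonlinear}.

\section{Preliminaries and main results}\label{sec:prelim}

\subsection{Function spaces and conventions}
Let $\T^3=(\R/2\pi\Z)^3$ and $\wh f(\xi)=(2\pi)^{-3}\int_{\T^3}fe^{-i\xi\cdot x}\rd x$. All fields have mean zero, and sums over $\xi$ run through $\Z^3\setminus\{0\}$. The index $h$ refers to the first two coordinates, and $\norm\cdot_p$ is the norm of $\rL^p(\T^3)$. We denote by $\Hs s$ the space of divergence-free, mean-zero fields in $\rH^s(\T^3;\R^3)$, with the norm $\norm f_{\rH^s}=\norm{(-\Delta)^{s/2}f}_2$, and put $\rL^2_\sigma=\Hs0$. The projection $\PP$ has the symbol $P_\xi=\Id-\xi\otimes\xi/|\xi|^2$ for $\xi\neq0$ and annihilates constants. We set $\cB(f,g)=\PP[(f\cdot\nabla)g]$.

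The letters $C$ and $c$ stand for positive constants which may vary from line to line. They depend only on $\nu$, on $k$, and on an upper bound for $\norm{\nabla u_0}_2$. \emph{They never depend on $\beta$.}

\subsection{The one-component geometry}
Let $p_\xi=P_\xi\bfe_3$ and $\mu_\xi=|p_\xi|^2=|\xi_h|^2/|\xi|^2$. Let $R_\xi$ be the orthogonal projection of $\mathbb C^3$ onto $\mathbb Cp_\xi$, so that $R_\xi=0$ if $\xi_h=0$. On $\rL^2_\sigma$, we define $\cR$ as the Fourier multiplier with symbol $R_\xi$, and we put $\cS=\Id-\cR$ and $Kf=\PP(f_3\bfe_3)$. For divergence-free $f$ we have $\wh f_3(\xi)=p_\xi\cdot\wh f(\xi)$, and hence $\wh{Kf}(\xi)=(p_\xi\cdot\wh f(\xi))\,p_\xi$. Therefore,
\begin{equation}\label{eq:geometry}
 (\cS f)_3=0,\qquad\wh{Kf}(\xi)=\mu_\xi\wh{\cR f}(\xi),\qquad\mu_\xi\ge|\xi|^{-2}\quad\text{if }R_\xi\ne0 .
\end{equation}
The last inequality holds because $|\xi_h|\ge1$ whenever $\xi_h\ne0$.

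\subsection{Fourier--Wiener norms}
We denote by $\cA^s$ the space of fields with $\an fs=\sum_\xi|\xi|^s|\wh f(\xi)|<\infty$. The projections $\cR$ and $\cS$ are contractions for each of these norms.

\begin{lem}\label{lem:wiener}
\begin{enumerate}[(i)]
 \item The map $s\mapsto\an fs$ is nondecreasing and logarithmically convex. In particular, $\an fs^2\le\an f{s-1}\an f{s+1}$.
 \item $\norm f_\infty\le\an f0\le C\norm{\Delta f}_2$, $\ \an f{-3/4}\le C\norm{\nabla f}_2$, and $\norm f_{\rH^s}\le C\an fs$.
 \item For $f,g\in\Hs2$, we have $|\wh{\cB(f,g)}(\xi)|\le|\xi|\sum_{\zeta+\zeta'=\xi}|\wh f(\zeta)||\wh g(\zeta')|$. In particular, $\an{\cB(f,g)}{-1}\le\an f0\an g0$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from $|\xi|\ge1$ and H\"older's inequality. For (ii), use the Cauchy--Schwarz inequality with $\sum_\xi|\xi|^{-7/2}<\infty$, and $\ell^1\subset\ell^2$. For (iii), write $(f\cdot\nabla)g=\sum_j\del_j(f_jg)$.
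\end{proof}

\subsection{The stochastic models}
Let $W$ be a real Brownian motion on a filtered probability space $(\Omega,\cF,(\cF_t)_{t\ge0},\bP)$ with the usual conditions. We study \eqref{eq:sns} with a deterministic datum $u_0\in\Hs1$ and with one of the coefficients
\[
 G_{\rm lin}(u)=\beta Ku,\qquad G_{\rm nl}(u)=\beta\norm{\nabla\cR u}_2^k\,\cR u .
\]
A \emph{local solution} is a progressively measurable process on $[0,\tau)$, where $\tau>0$ is a stopping time, with the following property: Up to each member of a sequence of stopping times increasing to $\tau$, it lies in $\rC_t\Hs1\cap\rL^2_t\Hs2$ and satisfies the integrated equation in $\rL^2_\sigma$. It is \emph{maximal} if it extends every local solution. Both models have a unique maximal solution $(u,\tau_*)$, see Section~\ref{ss:local}.

\subsection{Main results}

\begin{thm}[Linear one-component noise]\label{thm:linear}
Let $u_0\in\Hs1$, and let $(u,\tau_*)$ be the maximal solution of \eqref{eq:sns} with $G=G_{\rm lin}$.
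\begin{enumerate}[(a)]
 \item For every $\beta>0$,
 \[
  \bP\Bigl(\tau_*=\infty,\ \int_0^\infty\norm{u_3}_6^6\rd t<\infty\Bigr)\ge1-C\beta^{-1/12}.
 \]
 \item If also $u_0\in\cA^0$, then for every integer $m\ge1$ and every $\eta>0$,
 \[
  \lim_{\beta\to\infty}\bP\Bigl(\tau_*=\infty,\ \int_0^\infty\norm{u_3}_{2m}^{2m}\rd t\le\eta\Bigr)=1 .
 \]
\end{enumerate}
\end{thm}

\begin{thm}[Nonlinear one-component noise]\label{thm:nonlinear}
Let $k\ge4$ and $u_0\in\Hs1$, and let $(u,\tau_*)$ be the maximal solution of \eqref{eq:sns} with $G=G_{\rm nl}$. Then for every $\beta>0$,
\[
 \bP\Bigl(\tau_*=\infty,\ \int_0^\infty\norm{u_3}_6^6\rd t\le\beta^{-4/k}\Bigr)\ge1-C\exp\bigl(-c\beta^{2/k}\bigr).
\]
\end{thm}

\begin{rem}\label{rem:compare}
(1) Parts (a) and (c) of \cite[Theorem~2.7]{BK} state that the probability in Theorem~\ref{thm:linear}(a) tends to one if $\cS u_0=0$. For general data, part (b) there bounds $\liminf_{\beta\to\infty}\bP(\tau_*=\infty)$ from below by $(1-2\sqrt2\,\nu^{-1}\an{\cS u_0}{-1})_+$. All three follow from Theorem~\ref{thm:linear}(a). Part (d) there is Theorem~\ref{thm:linear}(b) under the extra assumption $\cS u_0=0$.

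(2) In \cite[Theorem~2.9]{BK}, the probability that $\tau_*=\infty$ and $\int_0^\infty\norm{u_3}_6^6\rd t\le\eta$ is shown to tend to one for each $\eta>0$, and $\bP(\tau_*<\infty)\le C\exp(-c\beta^{2/(2k+1)})$ for $\beta\ge1$. Both assertions follow from Theorem~\ref{thm:nonlinear}.
\end{rem}

\section{Local theory and continuation}\label{sec:common}

\subsection{The abstract result}\label{ss:local}
The following is \cite[Theorem~3.3]{AV} for the triple $(\Hs2,\Hs1,\rL^2_\sigma)$, with the parameters $\beta_j=\frac58$ and $\rho_j=1$ of that paper.

\begin{thm}\label{thm:AV}
Let $F\colon\Hs2\to\rL^2_\sigma$ and $G\colon\Hs2\to\Hs1$. Suppose that for every $n\in\N$ there is $C_n$ such that
\[
 \norm{F(f)-F(g)}_2+\norm{G(f)-G(g)}_{\rH^1}\le C_n\bigl(1+\norm f_{\rH^{5/4}}+\norm g_{\rH^{5/4}}\bigr)\norm{f-g}_{\rH^{5/4}}
\]
whenever $\norm f_{\rH^1},\norm g_{\rH^1}\le n$. Then, for every datum in $\Hs1$, the equation $\rd u=[\nu\Delta u+F(u)]\rd t+G(u)\rd W_t$ has a unique maximal solution $(u,\tau_*)$, and
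\begin{equation}\label{eq:blowup}
 \sup_{t<\tau_*}\norm{\nabla u(t)}_2^2+\int_0^{\tau_*}\norm{\Delta u}_2^2\rd t=\infty\qquad\text{a.s.\ on }\{\tau_*<\infty\}.
\end{equation}
\end{thm}

The theorem applies to both models. Indeed, $\norm{\cB(f,g)}_2\le\norm f_{12}\norm{\nabla g}_{12/5}\le C\norm f_{\rH^{5/4}}\norm g_{\rH^{5/4}}$, and $G_{\rm lin}$ and $G_{\rm nl}$ are Lipschitz on bounded subsets of $\Hs1$.

From now on, $(u,\tau_*)$ is the maximal solution of either model. By \eqref{eq:geometry}, the parts $v=\cR u$ and $w=\cS u$ satisfy $v_3=u_3$ and
\begin{equation}\label{eq:vw}
 \rd v=[\nu\Delta v-\cR\cB(u)]\rd t+G(u)\rd W_t,\qquad\del_tw=\nu\Delta w-\cS\cB(u),
\end{equation}
where $\wh{G(u)}(\xi)=\gamma_\xi\wh v(\xi)$ with $\gamma_\xi=\beta\mu_\xi$ or $\gamma_\xi=\beta\norm{\nabla v}_2^k$. Let $\tau_n$ be the minimum of $n$ and the first time at which $\norm{\nabla u(t)}_2^2+\int_0^t\norm{\Delta u}_2^2\ge n$. By \eqref{eq:blowup}, $\tau_n<\tau_*$ and $\tau_n\uparrow\tau_*$. Stochastic calculus on $[0,\tau_*)$ is always performed on $[0,\tau_n]$, followed by the limit $n\to\infty$. We write $\rd X\le a\rd t+a'\rd W_t$ if $X$ is an It\^o process with martingale integrand $a'$ and drift at most $a$.

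\subsection{An It\^o formula for the Fourier--Wiener norm}

\begin{lem}\label{lem:ito}
Let $z$, $f$, and $\gamma_\xi\ge0$ be progressively measurable. Assume that, on $[0,\tau_*)$, $z$ is continuous in $\cA^{-1}$, $f$ is locally integrable in $\cA^{-1}$, and $\sup_\xi\gamma_\xi$ is locally bounded. Suppose that
\[
 \rd z=(\nu\Delta z+f)\rd t+g\rd W_t,\qquad\wh g(\xi)=\gamma_\xi\wh z(\xi),
\]
holds on each Fourier mode. Then a.s.\ $z\in\rL^1_{\rm loc}([0,\tau_*);\cA^1)$, and
\[
 \rd\an z{-1}+\nu\an z1\rd t\le\an f{-1}\rd t+\an g{-1}\rd W_t .
\]
\end{lem}
\begin{proof}
Fix $\xi$, and let $q=\exp(\int_0^\cdot\gamma_\xi\rd W-\frac12\int_0^\cdot\gamma_\xi^2\rd t)$, so that $\rd q=\gamma_\xi q\rd W_t$. By the product rule, $y=\wh z(\xi)/q$ is absolutely continuous, with $y'=-\nu|\xi|^2y+\wh f(\xi)/q$. Thus $|y|$ is absolutely continuous, and a.e.
\[
 |y|'=-\nu|\xi|^2|y|+h_\xi/q,
\]
where $h_\xi=\operatorname{Re}(\bar y\cdot\wh f(\xi))/|y|$ if $y\ne0$, and $h_\xi=0$ otherwise. Here we used that $|y|$ has a minimum at every zero of $y$. Since $|\wh z(\xi)|=q|y|$, a second application of the product rule gives
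\[
 \rd|\wh z(\xi)|+\nu|\xi|^2|\wh z(\xi)|\rd t=h_\xi\rd t+|\wh g(\xi)|\rd W_t,\qquad|h_\xi|\le|\wh f(\xi)| .
\]
We integrate in time, divide by $|\xi|$, sum over $|\xi|\le N$, and let $N\to\infty$. The martingale integrands increase to the locally bounded process $\an g{-1}$, so the stochastic integrals converge in probability, uniformly on $[0,\tau_n]$. The terms containing $h_\xi$ converge by dominated convergence, and the boundary terms converge because $z\in\cA^{-1}$. Hence, the viscous term, which increases with $N$, has a finite limit as well. This proves both assertions.
\end{proof}

By Lemma~\ref{lem:wiener}, $u$ is continuous in $\cA^{-1}$ and $\an{\cB(u)}{-1}\le\an u0^2\le C\norm{\Delta u}_2^2$. The lemma therefore applies to $v$, and with $\gamma_\xi=0$ to $w$. It also applies to their images under any bounded scalar multiplier.

\subsection{The reference flow}
If $v$ were absent, $w$ would solve
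\begin{equation}\label{eq:reference}
 \del_tb=\nu\Delta b-\cS\cB(b),\qquad b(0)=\cS u_0 .
\end{equation}

\begin{lem}\label{lem:reference}
Equation \eqref{eq:reference} has a solution $b\in\rC([0,\infty);\Hs1)$ with $\int_0^\infty\norm{\Delta b}_2^2\rd t\le C$.
\end{lem}
\begin{proof}
We apply Theorem~\ref{thm:AV} with $F=-\cS\cB$ and $G=0$, and fix one path $b$ of the maximal solution. Since $\cR b$ solves the heat equation with datum zero, $b=\cS b$. Thus $b=(b_h,0)$, and $b_h$ is divergence-free on each horizontal slice. With $\omega=\del_1b_2-\del_2b_1$, we have $\Delta_hb_h=(-\del_2\omega,\del_1\omega)$, and so, as in two dimensions,
\[
 (\cS\cB(b),\Delta_hb)_2=\int_{\T^3}(b_h\cdot\nabla_h)b_h\cdot\Delta_hb_h\rd x=-\int_{\T^3}(b_h\cdot\nabla_h\omega)\,\omega\rd x=0 .
\]
Testing \eqref{eq:reference} with $-\Delta_hb$ therefore gives $2\nu\int_0^t\norm{\nabla\nabla_hb}_2^2\le\norm{\nabla u_0}_2^2$. Testing with $-\Delta b$ gives
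\[
 \frac{\rd}{\rd t}\norm{\nabla b}_2^2+\nu\norm{\Delta b}_2^2\le\nu^{-1}\norm b_6^2\norm{\nabla_hb}_3^2\le C\norm{\nabla\nabla_hb}_2^2\norm{\nabla b}_2^2 .
\]
By Gronwall's lemma, $\norm{\nabla b(t)}_2^2+\nu\int_0^t\norm{\Delta b}_2^2\le C$ as long as $b$ exists. By \eqref{eq:blowup}, $b$ is global.
\end{proof}

By Lemma~\ref{lem:wiener}(ii), we can fix a constant $L\le C$ with $\norm b_{\rL^2(0,\infty;\cA^0)}\le L-1$. We define
\[
 \sigma=\tau_*\wedge\inf\Bigl\{t<\tau_*:\int_0^t\an u0^2\ge L^2\Bigr\}.
\]
This is a positive stopping time. It satisfies $\int_0^\sigma\an u0^2\rd t\le L^2$, with equality if $\sigma<\tau_*$.

\begin{lem}[Stability]\label{lem:stability}
There is $\eps\in(0,1]$, depending only on $\nu$ and $L$, such that $\sigma=\tau_*$ a.s.\ on the event
\[
 \Omega_*=\Bigl\{\int_0^\sigma\an v0^2\rd t\le\eps\Bigr\}.
\]
\end{lem}
\begin{proof}
Let $e=w-b$. Then $e(0)=0$, $u-b=e+v$, and
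\[
 \del_te=\nu\Delta e-\cS\bigl[\cB(e+v,u)+\cB(b,e+v)\bigr].
\]
Put $a=\an u0+\an b0$, so that $\int_0^\sigma a^2\rd t\le4L^2$. By Lemmas~\ref{lem:ito} and~\ref{lem:wiener},
\[
 \frac{\rd}{\rd t}\an e{-1}+\nu\an e1\le a\an e0+a\an v0\le\frac\nu2\an e1+\frac{a^2}{2\nu}\an e{-1}+a\an v0 .
\]
On $\Omega_*$ we have $\int_0^\sigma a\an v0\rd t\le2L\eps^{1/2}$, and Gronwall's lemma yields
\[
 \an{e(t)}{-1}+\frac\nu2\int_0^t\an e1\le2L\exp(2L^2/\nu)\,\eps^{1/2},\qquad t<\sigma .
\]
Since $\an e0^2\le\an e{-1}\an e1$, it follows that $\norm e_{\rL^2(0,\sigma;\cA^0)}\le C\eps^{1/2}$. As $u=b+e+v$, we obtain
\[
 \norm u_{\rL^2(0,\sigma;\cA^0)}\le L-1+(C+1)\eps^{1/2}.
\]
For small $\eps$ this is less than $L$, which excludes $\sigma<\tau_*$.
\end{proof}

We keep this $\eps$ and the event $\Omega_*$ for the rest of the paper.

\subsection{Bounds which are uniform in the intensity}
We need one fact about martingales. If $Z\ge0$ is a continuous local martingale starting from a constant $z_0$, then
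\begin{equation}\label{eq:weak-type}
 \bP\Bigl(\sup_tZ_t+\langle Z\rangle_\infty^{1/2}>2\lambda\Bigr)\le\frac{2z_0}\lambda,\qquad\lambda>0 .
\end{equation}
To see this, assume $\lambda>z_0$, and let $T$ be the time at which $Z$ first reaches $\lambda$. Stopped at $T$, the process is a martingale with values in $[0,\lambda]$. Hence, $\lambda\bP(T<\infty)\le\E Z_T=z_0$ and $\E\langle Z\rangle_T\le\E Z_T^2\le\lambda z_0$. The event in \eqref{eq:weak-type} is contained in $\{T<\infty\}\cup\{\langle Z\rangle_T>\lambda^2\}$, and Markov's inequality gives the claim.

For $s\in[-1,1]$ and deterministic $t_0\ge0$, we define on $\{t_0<\sigma\}$
\[
 \Xi_s(t_0)=\sup_{t_0\le t<\sigma}\an{u(t)}s+\int_{t_0}^\sigma\an u{s+2}\rd t+\Bigl(\int_{t_0}^\sigma\an{G(u)}s^2\rd t\Bigr)^{1/2}\in[0,\infty].
\]
The last term is the important one, since it contains the factor $\beta$.

\begin{prop}\label{prop:uniform}
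Let $x>0$ and $\Gamma=\{t_0<\sigma,\ \an{u(t_0)}s\le x\}$. Then for all $\lambda>0$,
\[
 \bP\bigl(\Gamma\cap\{\Xi_s(t_0)>\lambda\}\bigr)\le\frac{Cx}\lambda .
\]
\end{prop}
\begin{proof}
For $N\in\N$, let $M$ be the bounded multiplier with symbol $M_\xi=\min\{|\xi|,N\}^{s+1}$. Since $0\le s+1\le2$, we have $M_{\zeta+\zeta'}\le2(M_\zeta+M_{\zeta'})$, and Lemma~\ref{lem:wiener}(iii) gives
\[
 \an{M\cB(u)}{-1}\le4\an u0\an{Mu}0 .
\]
Put
\[
 X=\an{Mv}{-1}+\an{Mw}{-1},\qquad D=\an{Mv}1+\an{Mw}1,\qquad Q=\an{MG(u)}{-1}.
\]
Then $\an{Mu}0\le(XD)^{1/2}$. Applying Lemma~\ref{lem:ito} to $Mv$ and $Mw$ and adding, we get
\[
 \rd X+\nu D\rd t\le8\an u0(XD)^{1/2}\rd t+Q\rd W_t\le\Bigl(\frac\nu2D+\frac{32}\nu\an u0^2X\Bigr)\rd t+Q\rd W_t .
\]
We multiply by $\phi(t)=\exp(-\frac{32}\nu\int_0^t\an u0^2)$ and integrate. On $\Gamma\in\cF_{t_0}$ we have $X(t_0)\le2x$, and therefore, for $t_0\le t<\tau_*$,
\[
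 \phi(t)X(t)+\frac\nu2\int_{t_0}^t\phi D\le Z_t,\qquad Z_t=2x+\int_{t_0}^t\mathbf 1_\Gamma\,\phi\,Q\rd W .
\]
Outside $\Gamma$, $Z$ is constant. Thus $Z$, stopped at $t_0\vee(\sigma\wedge\tau_n)$, is a nonnegative continuous local martingale starting from $2x$. Since $\phi\ge\exp(-32L^2/\nu)$ before $\sigma$, inequality \eqref{eq:weak-type} and the limit $n\to\infty$ give
\[
 \bP\Bigl(\Gamma\cap\Bigl\{\sup_{t_0\le t<\sigma}X+\int_{t_0}^\sigma D\rd t+\Bigl(\int_{t_0}^\sigma Q^2\rd t\Bigr)^{1/2}>\lambda\Bigr\}\Bigr)\le\frac{Cx}\lambda,
\]
with $C$ independent of $N$. As $N\to\infty$, the quantities $X$, $D$, and $Q$ increase to limits which are at least $\an us$, $\an u{s+2}$, and $\an{G(u)}s$. Monotone convergence completes the proof.
\end{proof}

\subsection{A continuation criterion}

\begin{prop}\label{prop:continuation}
A.s.\ on $\Omega_*$, we have $\sigma=\tau_*=\infty$ and $\int_0^\infty\norm u_6^6\rd t<\infty$.
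\end{prop}
\begin{proof}
By Lemma~\ref{lem:ito}, a.s.\ $u(t)\in\cA^1$ for a.e.\ $t<\tau_*$. By Fubini's theorem, there are deterministic times $t_j\downarrow0$ such that $u(t_j)\in\cA^1$ a.s.\ on $\{t_j<\tau_*\}$. In Proposition~\ref{prop:uniform} with $s=1$, we let first $\lambda\to\infty$ and then $x\to\infty$. This shows that $\Xi_1(t_j)<\infty$ a.s.\ on $\{t_j<\sigma\}$. Since $\sigma>0$, a.s.\ there is some $j$ with $t_j<\sigma$.

On $[0,t_j]$ the solution lies in $\rC_t\Hs1\cap\rL^2_t\Hs2$. On $[t_j,\sigma)$ we use $\norm{\nabla u}_2\le C\an u1$ and $\norm{\Delta u}_2^2\le C\an u1\an u3$. Together,
\[
 \sup_{t<\sigma}\norm{\nabla u(t)}_2^2+\int_0^\sigma\norm{\Delta u}_2^2\rd t<\infty\qquad\text{a.s.}
\]
On $\Omega_*$ we have $\sigma=\tau_*$ by Lemma~\ref{lem:stability}, and then $\tau_*=\infty$ by \eqref{eq:blowup}. The last assertion follows from $\norm u_6^6\le C\norm{\nabla u}_2^4\norm{\Delta u}_2^2$.
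\end{proof}

\section{Linear one-component noise}\label{sec:linear}
Here the bound on the quadratic variation controls a weak norm of $v$, and interpolation turns this into a bound in $\rL^2_t\cA^0$.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $\Xi=\Xi_{-3/4}(0)$. Since $\an{u_0}{-3/4}\le C$, Proposition~\ref{prop:uniform} gives $\bP(\Xi>\lambda)\le C/\lambda$. By \eqref{eq:geometry} and Lemma~\ref{lem:wiener}(i),
\[
 \beta\an v{-11/4}\le\an{G(u)}{-3/4},\qquad\an v{1/4}^2\le\an u{-3/4}\an u{5/4}.
\]
Hence, $\int_0^\sigma\an v{-11/4}^2\rd t\le\beta^{-2}\Xi^2$ and $\int_0^\sigma\an v{1/4}^2\rd t\le\Xi^2$. Since $\an v0\le\an v{-11/4}^{1/12}\an v{1/4}^{11/12}$, H\"older's inequality in time yields
\begin{equation}\label{eq:lin-small}
 \int_0^\sigma\an v0^2\rd t\le\beta^{-1/6}\,\Xi^2 .
\end{equation}
Thus $\bP(\Omega_*^c)\le\bP(\Xi>\eps^{1/2}\beta^{1/12})\le C\beta^{-1/12}$, and (a) follows from Proposition~\ref{prop:continuation}.

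For (b), we use $|u_3|\le\an v0\le\an u0$ and \eqref{eq:lin-small} to obtain
\[
 \int_0^\sigma\norm{u_3}_{2m}^{2m}\rd t\le(2\pi)^3\,\beta^{-1/6}\,\Xi^2\,\Xi_0(0)^{2m-2}.
\]
Since $u_0\in\cA^0$, Proposition~\ref{prop:uniform} shows that $\Xi_0(0)$, like $\Xi$, is bounded in probability uniformly in~$\beta$. The right-hand side therefore tends to zero in probability as $\beta\to\infty$. As $\sigma=\tau_*=\infty$ a.s.\ on $\Omega_*$, and $\bP(\Omega_*)\to1$, this proves (b).
\end{proof}

\section{Nonlinear one-component noise}\label{sec:nonlinear}
To obtain an exponential bound, we pass to the logarithm of the norm. The quadratic variation then appears in the drift, next to the viscous term. We first show that these two terms together control the quantities of interest.

\subsection{A pointwise estimate}
For $z\in\Hs1\cap\cA^1$, let
\begin{equation}\label{eq:quantities}
 X=\an z{-1},\quad D=\an z1,\quad r=\norm{\nabla z}_2,\quad\theta=\frac{r^kX}{1+X},\quad\Phi=\frac{\nu D}{1+X}+\frac{\theta^2}4 .
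\end{equation}

\begin{lem}\label{lem:pointwise}
If $k\ge4$, then $\an z0^2+\norm z_6^6\le C\Phi$.
\end{lem}
\begin{proof}
Recall from Lemma~\ref{lem:wiener} that $X\le Cr$.

\emph{Case $rX\le1$.} Then $X^2\le CrX\le C$. By the Hausdorff--Young inequality and H\"older's inequality with exponents $(5,\frac53,5)$,
\[
 \norm z_6^{6/5}\le C\sum_\xi|\wh z|^{6/5}=C\sum_\xi\bigl(|\xi|^2|\wh z|^2\bigr)^{1/5}\bigl(|\xi|^{-1}|\wh z|\bigr)^{3/5}\bigl(|\xi||\wh z|\bigr)^{1/5}\le C\bigl(r^2X^3D\bigr)^{1/5}.
\]
Thus $\norm z_6^6\le CXD$. Since also $\an z0^2\le XD$, and $XD\le CD/(1+X)$, the claim follows.

\emph{Case $rX>1$.} Then $r\ge c$, and so $1+X\le Cr$. Moreover, $X>1/r$ gives $X/(1+X)\ge1/(1+r)$. Hence, $\theta\ge cr^{k-1}\ge cr^3$, because $k\ge4$. By the Sobolev inequality, $\norm z_6^6\le Cr^6\le C\theta^2$. Next, splitting the sum at $|\xi|=N$ and using $\sum_{|\xi|\le N}|\xi|^{-2}\le CN$, we get $\an z0\le CN^{1/2}r+D/N$ for every $N>0$. The choice $N=(D/r)^{2/3}$ and Young's inequality give
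\[
 \an z0^2\le Cr^{4/3}D^{2/3}\le Cr^2\Bigl(\frac D{1+X}\Bigr)^{2/3}\le Cr^6+\frac{CD}{1+X}\le C\Phi .\qedhere
\]
\end{proof}

\subsection{The proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:nonlinear}]
Let $\delta=\beta^{-1/k}$ and $z=v/\delta$, and use the notation \eqref{eq:quantities} for $z(t)$. This scaling removes $\beta$ from the noise, since \eqref{eq:vw} becomes
\[
 \rd z=\bigl[\nu\Delta z-\delta^{-1}\cR\cB(u)\bigr]\rd t+r^kz\rd W_t .
\]
By Lemma~\ref{lem:ito}, $\rd X+\nu D\rd t\le\delta^{-1}\an u0^2\rd t+r^kX\rd W_t$. It\^o's formula for $\log(1+X)$ has the correction $-\frac12\theta^2$, and so
\[
 \rd\log(1+X)+\Phi\rd t\le\delta^{-1}\an u0^2\rd t+\theta\rd W_t-\tfrac14\theta^2\rd t .
\]
We integrate up to $T=\sigma\wedge\tau_n$. Since $\log(1+X(0))\le X(0)\le C/\delta$ and $\int_0^\sigma\an u0^2\rd t\le L^2$, we find
\[
 \frac12\int_0^T\Phi\rd t\le\frac C\delta+\int_0^T\frac\theta2\rd W_t-\frac12\int_0^T\frac{\theta^2}4\rd t .
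\]
The exponential of the last two terms is the value at $T$ of a nonnegative local martingale starting from one, so its expectation is at most one. Letting $n\to\infty$ and using Lemma~\ref{lem:pointwise}, we obtain
\[
 \E\,e^{cI}\le e^{C/\delta},\qquad I=\int_0^\sigma\bigl(\an z0^2+\norm z_6^6\bigr)\rd t .
\]
By Markov's and Young's inequalities, with constants that change in the second step,
\[
 \bP\bigl(I>\eps\delta^{-2}\bigr)\le\exp\bigl(C\delta^{-1}-c\eps\delta^{-2}\bigr)\le C\exp\bigl(-c\delta^{-2}\bigr)=C\exp\bigl(-c\beta^{2/k}\bigr).
\]
On the event $\{I\le\eps\delta^{-2}\}$, we have
\[
 \int_0^\sigma\an v0^2\rd t\le\delta^2I\le\eps,\qquad\int_0^\sigma\norm{u_3}_6^6\rd t\le\delta^6I\le\delta^4=\beta^{-4/k}.
\]
The first bound shows that this event is contained in $\Omega_*$, where $\sigma=\tau_*=\infty$ a.s.\ by Proposition~\ref{prop:continuation}. The second bound is then the asserted estimate for $u_3$.
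\end{proof}

\begin{thebibliography}{99}

\bibitem{Agr} A.~Agresti, \emph{On the absence of blow-up in the 3D Navier--Stokes equations with transport noise}, arXiv:2607.15140.

\bibitem{AV} A.~Agresti and M.~Veraar, \emph{The critical variational setting for stochastic evolution equations}, Probab. Theory Related Fields \textbf{188} (2024), 957--1015; arXiv:2206.00230.

\bibitem{BMX} M.~Bagnara, M.~Maurelli, and F.~Xu, \emph{No blow-up by nonlinear It\^o noise for the Euler equations}, arXiv:2305.09852.

\bibitem{BB} M.~Bauer and D.~Bernard, \emph{Stochastic spikes and strong noise limits of stochastic differential equations}, arXiv:1705.08163.

\bibitem{Ben} J.~Benameur, \emph{Long time decay to the Lei--Lin solution of 3D Navier--Stokes equations}, arXiv:1312.2136.

\bibitem{BCCNP} C.~Bernardin, R.~Chetrite, R.~Chhaibi, J.~Najnudel, and C.~Pellegrini, \emph{Spiking and collapsing in large noise limits of SDEs}, arXiv:1810.05629.

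\bibitem{BK} F.~Brandt and I.~Kukavica, \emph{Regularizing the Navier--Stokes equations by one noise component}, arXiv:2611.02557.

\bibitem{BZZ} Z.~Brze\'zniak, S.~Zhang, and G.~Zhou, \emph{Global existence and stability of 3D stochastic NSEs in bounded and unbounded domains driven by a special multiplicative Wiener process}, arXiv:2609.08284.

\bibitem{Bur} D.~L.~Burkholder, \emph{Martingale transforms}, Ann. Math. Statist. \textbf{37} (1966), 1494--1504.

\bibitem{CZ} J.-Y.~Chemin and P.~Zhang, \emph{Remarks on the global solutions of 3-D Navier--Stokes system with one slow variable}, arXiv:1403.4042.

\bibitem{FL} F.~Flandoli and D.~Luo, \emph{High mode transport noise improves vorticity blow-up control in 3D Navier--Stokes equations}, Probab. Theory Related Fields \textbf{180} (2021), 309--363.

\bibitem{GHV} N.~Glatt-Holtz and V.~Vicol, \emph{Local and global existence of smooth solutions for the stochastic Euler equations with multiplicative noise}, Ann. Probab. \textbf{42} (2014), 80--145.

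\bibitem{LL} Z.~Lei and F.-H.~Lin, \emph{Global mild solutions of Navier--Stokes equations}, Comm. Pure Appl. Math. \textbf{64} (2011), 1297--1304.

\bibitem{LZ} Y.~Liu and P.~Zhang, \emph{Global solutions of 3-D Navier--Stokes system with small unidirectional derivative}, arXiv:1812.00305.

\bibitem{RZZ} M.~R\"ockner, R.~Zhu, and X.~Zhu, \emph{Local existence and non-explosion of solutions for stochastic fractional partial differential equations driven by multiplicative noise}, Stochastic Process. Appl. \textbf{124} (2014), 1974--2002.

\bibitem{Sch} M.~Scheutzow, \emph{A stochastic Gronwall lemma}, arXiv:1304.5424.

\bibitem{ZY} Z.~Zhang and Z.~Yin, \emph{Global well-posedness for the generalized Navier--Stokes system}, preprint; quoted in \cite[Theorem~1.2]{Ben}.

\end{thebibliography}

\end{document}
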